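# Binomial Multiplicity of Domain Walls in an Extended Veneziano–Yankielowicz Theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give an extension of the Veneziano–Yankielowicz theory which respects the scale and chiral anomalies and has smooth BPS walls between any two of its $N$ vacua. In an open range of Kähler couplings we prove that there are exactly $N!/k!(N-k)!$ walls between vacua $k$ steps apart, with no modulus other than position. This is the multiplicity expected in $\mathcal N=1$ super Yang–Mills. The proof includes a complete classification of the solitons of the affine Toda Landau–Ginzburg model with the permutation-invariant flat metric. We also derive analytically the hidden modulus of the earlier two-field extension.

## 1 Introduction

The $N$ vacua of $\mathcal N=1$ $SU(N)$ super Yang–Mills (SYM) are expected to be joined by BPS walls [1]. For vacua $k$ steps apart, the tension and the multiplicity [2, 3] should be

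$$T_k\propto\sin\frac{\pi k}{N},\qquad n_k=\binom Nk .$$

The vacua themselves are described by the Veneziano–Yankielowicz (VY) theory [4] of the gluino bilinear $S$. In units $\Lambda=1$,

$$K_{VY}=\frac{9N^2}{\alpha}(S\bar S)^{1/3},\qquad W_{VY}=\frac{2N}{3}S\,(\log S^N-N).\tag{1}$$

The vacua lie on different branches of the logarithm, and (1) does not support the walls [5]. Merlatti and Sannino added a glueball superfield compatible with the anomalies [6], and real walls with $k=N/2$ were then found [7]. Auzzi and Sannino [8] showed numerically that these walls have a noncompact modulus, and found no complex walls. They left open the problem of an effective theory with the discrete spectrum $n_k$.

Other approaches supply parts of the answer.

- Heavy fields can form the core of a wall [9]. In the two-field models of [10], numerical searches gave one wall for each pair of vacua.
- Bandos, Lanza and Sorokin [11] obtain the BPS tension by coupling (1) to an elementary membrane, with regular profiles for $k\le N/3$.
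- With light quarks, $n_k$ appears as the index of a continuous family of walls [3, 12].
- After compactification one finds the affine Toda superpotential, whose soliton *index* is known to be $n_k$ [13]. Hori, Iqbal and Vafa [14] constructed $n_k$ solitons using an ansatz that they explicitly left unjustified. On $\mathbb R^3\times S^1$ the count was checked numerically for $N\le9$ [15].

We work in four dimensions, with $S$ dynamical and without quarks or membranes. The superpotential is borrowed from the Hori–Vafa mirror of $\mathbb{CP}^{N-1}$ [16], a model whose relation to SYM walls is discussed in [2, 17]. Gu [18] has recently obtained a four-dimensional analogue with a single dual field. Our contribution is a Kähler potential consistent with the anomalies, depending on two couplings $a,b>0$, and the analysis of the resulting BPS equations.

For every $N\ge2$ and $0<k<N$, counting walls up to translation, we prove the following.

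**(A)** For all $a>0$ and $0<b<1/3$ there are at least $n_k$ smooth BPS $k$-walls, in distinct homotopy classes. If $k\ne N/2$, this holds for all $a,b>0$, and the signed count of all walls is $\pm n_k$.

**(B)** Fix $\kappa>0$ and set $b=\kappa a^2$. For $a$ below a positive threshold depending on $N$ and $\kappa$, there are exactly $n_k$ BPS $k$-walls. Translation is their only bosonic zero mode. No ansatz is assumed.

Section two introduces the old and the new extension. In section three we treat the real walls of both, and replace the numerical fit of [8] by an asymptotic formula. Section four contains the count for general $k$, and section five our conclusions.

## 2 Extended VY Theories

The theory of [6] has

$$W=\frac{2N^2}{3}S\Big[\log\frac Sf-1\Big],\qquad K=\frac{9N^2}{\alpha}(S\bar S)^{1/3}\,h ,\tag{2}$$

where $f$ and $h$ depend on fields that are neutral under scale and $U(1)_R$ transformations. The case studied in [8] has one such field $\chi$, with

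$$f=-\frac eN\chi\log\chi^N,\qquad h=(1+\gamma e^2|\chi|^2)\,(e^2|\chi|^2)^{-1/3}.\tag{3}$$

We introduce instead $N$ chiral fields $Y_i$, identified under $Y_i\to Y_i+2\pi i m_i$ for integers with $\sum m_i=0$, and take

$$W=\frac{2N}{3}\Big[S\sum_iY_i-\sum_ie^{Y_i}\Big].\tag{4}$$

This function is single valued and has no singularities. Eliminating the $Y_i$ gives $e^{Y_i}=S$ and returns (1), with all its branches.

Let $\langle\cdot\rangle$ denote the average over $i$, and define

$$t=\langle Y\rangle,\quad y_i=Y_i-t,\quad x_i=e^{y_i},\quad \rho_i=\mathrm{Re}\,y_i,\quad \sigma=Se^{-t}.$$

The field space is $\mathbb C_t\times\mathbb C_\sigma\times\{\prod x_i=1\}$. On it we choose

$$K=\frac{9N^2}{\alpha}\exp\Big[\frac{t+\bar t}{3}+2a\sum_i\rho_i^2+b|\sigma|^2\Big].\tag{5}$$

The Kähler metric is $K\,d\hat s^2$, where

$$d\hat s^2=\Big|\frac{dt}{3}+2a\sum_i\rho_i\,dy_i+b\bar\sigma\,d\sigma\Big|^2+a\sum_i|dy_i|^2+b|d\sigma|^2 .\tag{6}$$

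It is smooth and positive everywhere, including at $S=0$.

For $S\neq0$ the theory has exactly the form (2), with

$$f=\sigma\, e^{\langle x\rangle/\sigma-1},\qquad h=|\sigma|^{-2/3}e^{2a\sum\rho_i^2+b|\sigma|^2}.$$

A complexified scale transformation acts as $t\to t+\lambda$ at fixed $\sigma,x_i$. It sends $K\to|e^\lambda|^{2/3}K$ and $W\to e^\lambda(W+\frac23N^2\lambda S)$, just as in (1). The discrete chiral symmetry multiplies $\sigma$ and all $x_i$ by $\omega=e^{2\pi i/N}$. Permutations of the $Y_i$ are also symmetries.

The critical points of (4) obey $\sum Y_i=0$ and $e^{Y_i}=S$. There are exactly $N$ of them:

$$t=0,\qquad S=\sigma=x_i=\omega^j .$$

The Hessian determinant is proportional to $S^{N-1}$, so all are massive. A BPS $k$-wall has tension $2|\Delta W|=\frac83N^2\sin(\pi k/N)$.

Write $W=-\frac{2N}{3}w$, so that

$$w=e^t\Big(\sum_ix_i-N\sigma t\Big).$$

A positive factor in the metric only reparametrizes the coordinate $z$ across the wall. We may therefore write the BPS equations as

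$$\dot\phi^I=e^{i\beta}\,\hat g^{I\bar J}\,\partial_{\bar J}\bar w,\qquad e^{i\beta}=\Delta w/|\Delta w| .\tag{7}$$

Along a wall, $w$ runs monotonically over the straight segment between its vacuum values. With $d\ell$ the line element in field space,

$$\int|\nabla w|\,d\ell=|\Delta w|\le2N .\tag{8}$$

By symmetry it suffices to consider walls from vacuum $0$ to vacuum $k$. Their homotopy classes are labelled by winding numbers:

$$\Delta Y_i=2\pi i\,(k/N+m_i),\qquad m_i\in\mathbb Z,\qquad\sum_im_i=-k .$$

We call a class *minimal* if $m_i=-1$ on a $k$-element subset $I$ and $m_i=0$ elsewhere. There are $n_k$ minimal classes. Complex conjugation sends $k\to N-k$ and $m_i\to-1-m_i$, so we assume $k\le N/2$.

## 3 Real BPS walls: The fate of the modulus

In this section $N$ is even and $k=N/2$.

### 3.1 The two-field theory

The Kähler potential defined by (3) is flat. With $A=(S/e\chi)^{1/3}$ and $B=\sqrt\gamma\,e\chi A$ it is $\frac{9N^2}{\alpha}(|A|^2+|B|^2)$. The valley $S=0$ of [8] is therefore the single point $A=B=0$. The origin $S=\chi=0$ opens up into the line $B=0$, with coordinate $C=S/\chi=eA^3$.

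For positive fields with $\chi<1$, put

$$L=-\log\chi,\qquad Q=1+\log L-3\log A,\qquad U=A^2BQ .$$

Then $W=-2N^2U/(3\sqrt\gamma)$. In the physical coordinate $z$, the BPS equations are the gradient flow of $U$:

$$\dot A=\nu AB\,(2Q-3+1/L),\qquad \dot B=\nu A^2(Q-1/L),\qquad \nu=\frac{2\alpha}{27\sqrt\gamma}.\tag{9}$$

As $B\to0$ at fixed $A>0$ we have $L,Q\to\infty$. Hence $dA/dB$ is continuous, and Lipschitz in $A$, up to $B=0$. A unique trajectory leaves each point $(A_0,0)$, and it does so at finite $z$.

With $\tau=\log(S/f)$ we have $U=\sqrt\gamma\,f(\chi)\,e^\tau(1-\tau)$. On $0<\chi<1$ and $\tau<1$, each of the two factors is positive, vanishes at both ends, and has one critical point. The sets $U\ge\text{const}>0$ are therefore compact, and the trajectory converges to the vacuum. Reflecting by $(z,B)\to(-z,-B)$ completes it to a wall. This proves that a wall exists for every $C>0$.

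Let $l$ be the distance between the two points where $|W|$ is half its vacuum value. For $2e^2\gamma>1$ we claim

$$l\sim\frac{27\pi\sqrt\gamma}{2\sqrt2\,\alpha}\;\frac{(e/C)^{1/3}}{\log(e/C)}\qquad(C\to0).\tag{10}$$

Set $\lambda=-3\log A_0=\log(e/C)$ and $(A,B)=A_0(\hat A,\hat B)$. On a fixed interval $0\le\hat B\le M$, the trajectory tends to the solution $\hat A^2=1+2\hat B^2$ of $d\hat A/d\hat B=2\hat B/\hat A$. Here $L$ is bounded below because $B/A<1/\sqrt2<\sqrt\gamma\,e$ on the limiting curve. By dominated convergence, the elapsed distance obeys

$$\nu A_0\lambda\,\Delta z\to\int_0^M\frac{d\hat B}{1+2\hat B^2}.$$

Beyond this interval, $r=B/A$ satisfies $\dot r=\nu A\,[Q(1-2r^2)+O(1)]$. For large $M$ it therefore stays near $1/\sqrt2$ until $A$ reaches a small fixed value. During this stage $\dot A\ge\text{const}\cdot A^2\log(1/A)$, so the distance covered is $O(1/(MA_0\lambda))$.

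The remaining distance is $O(1)$, since $U$ is then bounded below and its gradient does not vanish on the relevant compact set. Letting $M\to\infty$ gives $\nu A_0\lambda\,l/2\to\pi/(2\sqrt2)$, which is (10). Any other fixed fraction of the vacuum value of $|W|$ gives the same law. Thus the power $C^{-1/4}$ fitted in [8] does not describe the asymptotic separation of the two constituents.

### 3.2 The new theory

The modulus above exists because the reflection fixes a line in the plane $(A,B)$, so a whole family of trajectories reaches it. In the theory (4)–(5) the corresponding fixed set has codimension two.

Choose $I$, take $t,\sigma$ real, and put $y_i=-i\psi$ on $I$ and $y_i=i\psi$ elsewhere. This slice is invariant under the flow. Indeed, it is a component of the fixed set of the permutations within each group, together with conjugation combined with exchange of the groups. After a positive reparametrization of $z$, (7) becomes

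$$\begin{aligned}\dot t&=\sigma t\,(6+9b\sigma^2)+9(1+b\sigma^2)(\sigma-\cos\psi),\\ \dot\sigma&=(1/b-3\sigma^2)\,t-3\sigma(\sigma-\cos\psi),\\ \dot\psi&=\sin\psi/(aN).\end{aligned}\tag{11}$$

The system is invariant under $(z,t,\sigma,\psi)\to(-z,t,-\sigma,\pi-\psi)$. It is thus enough to find a trajectory from $(t,\sigma,\psi)=(0,1,0)$ to the line $\sigma=0$, $\psi=\pi/2$.

Let $b<1/3$. At $\sigma=(3b)^{-1/2}>1$ we have $\dot\sigma<0$, so $\sigma$ stays below this value. In particular no solution blows up while $\sigma\ge0$.

In the plane $\psi=0$, the linearization at the vacuum has determinant $-9/b$ and positive off-diagonal entries. There are two outgoing branches.

- The first enters the invariant quadrant $t>0$, $\sigma>1$, where $\dot t\ge6t$. It reaches the region $\sigma>1$, $t>3b/(1-3b)$. By (11), this region is forward invariant as long as $\cos\psi\ge0$.
- The second enters $t<0$, $\sigma<1$, and cannot return to $\sigma=1$ with $t<0$. While $\sigma\ge0$ it obeys $\dot t\le-\min(6|t|,9)$ and $\dot\sigma\le(1/b-3)t+3/4$. It therefore reaches $\sigma<0$.

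The full unstable manifold is two-dimensional. Its trajectories with $\psi>0$ form an open arc whose ends are these two branches. Consider the trajectories with $\sigma>0$ up to and including $\psi=\pi/2$, and those on which $\sigma$ becomes negative before $\psi=\pi/2$. These two subsets of the arc are open and disjoint. Both are nonempty, by continuity near the two branches. Some trajectory therefore belongs to neither.

On this trajectory $\sigma$ has a first zero with $\psi\le\pi/2$. If $\psi<\pi/2$ there, the zero is a local minimum. Then $\dot\sigma=0$ gives $t=0$, and hence $\ddot\sigma=-9\cos\psi/b<0$, a contradiction. The zero thus occurs at $\psi=\pi/2$.

We obtain a wall for each $I$, which proves (A) for $k=N/2$. The absence of a modulus in the range (B) will follow from the next section.

## 4 Counting the complex walls

We first classify the solitons of a Toda model. We then transfer the result to the full theory, at small and finally at arbitrary couplings.

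### 4.1 All solitons of the Toda model

Consider $w=\sum x_i$ on $\sum y_i=0$, with metric $\sum|dy_i|^2$. We show that each minimal class contains exactly one wall, that no other class contains any, and that translation is the only zero mode.

Put $\varphi=\pi k/N$, $c=\cos\varphi\ge0$ and

$$\xi_i=e^{-i\varphi}x_i=e^{\rho_i+i\theta_i}=u_i+iv_i .$$

The BPS equation is $\dot y_i=i\,\overline{(\xi_i-\langle\xi\rangle)}$. On any wall, $\langle\xi\rangle=c+is(z)$ with $\dot s>0$. All $N$ components therefore solve the *same* planar system,

$$\dot\rho=v-s(z),\qquad\dot\theta=u-c,\tag{12}$$

and run from $(\rho,\theta)=(0,-\varphi)$ to $(0,\varphi+2\pi m_i)$. The function $G=u-c\rho$ satisfies

$$\dot G=-s\,\dot\theta .\tag{13}$$

**Only minimal classes occur.** Suppose first that $c=0$. Then $\dot u=-su$, so $u$ never changes sign. It cannot vanish identically, because $\theta$ must change. Thus $\theta$ stays in $(-\pi/2,\pi/2)$ or in $(-3\pi/2,-\pi/2)$, giving $m=0$ or $m=-1$.

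Now let $c>0$. The lines $\cos\theta=0$ can only be crossed downwards, so $m\le0$. If $m\le-2$, the real analytic function $\theta$ passes through $-2\pi$ while decreasing. Let $J$ be the maximal interval around this point on which $\dot\theta\le0$.

At both ends of $J$, finite or infinite, we have $u=c$. Hence $e^\rho\ge c$ and $G\le c-c\log c$ there. By (13) and $\dot s>0$, on $J$ the function $G$ first strictly decreases and then strictly increases, although one stage may be absent. So $G<c-c\log c$ inside $J$. But at $\theta=-2\pi$,

$$G=e^\rho-c\rho\ge c-c\log c ,$$

a contradiction. Every $m_i$ is therefore $0$ or $-1$.

**Components with equal winding coincide.** Suppose two distinct solutions of (12) have the same $m$. Their difference $\delta=\delta\rho+i\,\delta\theta$ never vanishes, and tends to zero at both ends. It obeys $\dot\delta=i\,\overline{\mu\delta}$, where $\mu$ is the average of $e^{\rho+i\theta}$ over the segment joining the two solutions in the $(\rho,\theta)$ plane. Consequently

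$$\frac{d}{dz}(\delta\rho\,\delta\theta)=|\delta|^2\,\mathrm{Re}\,\mu .\tag{14}$$

The product $\delta\rho\,\delta\theta$ is thus strictly monotonic while both solutions lie in one strip on which $\cos\theta$ has a fixed sign. If $m=0$ or $c=0$, this holds for all $z$ and contradicts the boundary conditions.

There remains the case $m=-1$, $c>0$. Near $z=-\infty$, (14) gives $\delta\rho\,\delta\theta>0$, and we label the solutions so that $\delta\theta>0$ there. Define

$$D=\delta G+s\,\delta\theta=\delta\dot\theta-c\,\delta\rho+s\,\delta\theta .$$

By (13),

$$\dot D=\dot s\,\delta\theta .\tag{15}$$

Since $D(\pm\infty)=0$, the function $\delta\theta$ has a first zero $z_1$. There $D>0$ and $\delta\dot\theta\le0$, which forces $\delta\rho<0$. At the same point $\delta\dot\theta=(e^{\rho_1}-e^{\rho_2})\cos\theta$, so $\cos\theta\ge0$.

The common angle therefore lies in $[-\pi/2,\pi/2)$ or in $(-5\pi/2,-3\pi/2]$. Recall that the edges of these strips are crossed only downwards. In the first case, both solutions lie in the first strip for all $z<z_1$. In the second case, both lie in the second strip for all $z>z_1$. Either way, $\delta\rho\,\delta\theta$ increases strictly on a half-line and vanishes at both of its ends. This is impossible.

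Every wall thus has the form assumed in [14]:

$$y_i=-(N-k)\zeta\quad(i\in I),\qquad y_i=k\zeta\quad(i\notin I),\tag{16}$$

with $\zeta=p+iq$ running from $0$ to $2\pi i/N$.

**There is one wall for each $I$.** This step is essentially in [14], and we include it for completeness. A trajectory of the form (16) lies on the level set $R=Nc$, where

$$R(p,q)=(N-k)e^{kp}\cos(kq-\varphi)+k\,e^{-(N-k)p}\cos\big((N-k)q+\varphi\big).$$

For $0<q<2\pi/N$, the first cosine exceeds $c$ and the second is less than $c$. Hence $\partial_pR>0$ for $p\ge0$, and $R\to\infty$ as $p\to\infty$. Moreover

$$\partial_qR(0,q)=-2k(N-k)\sin\frac{Nq}{2}\,\cos\Big(\frac{(N-2k)q}{2}+\varphi\Big).$$

So $R(0,q)$ first decreases and then increases, or is constant if $c=0$. It equals $Nc$ at both ends, and therefore $R(0,q)\le Nc$.

There is thus a unique smooth root $p(q)\ge0$. It vanishes identically if $c=0$. If $c>0$ it tends to zero at both ends, since there $R>Nc$ for $p\ne0$. This arc joins the vacua and contains no other critical point, so it is a wall.

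Only one other trajectory leaves $\zeta=0$. The two outgoing directions are $\pm e^{i(\pi/4+\varphi/2)}$, so it starts with $q<0$. For $c>0$ it cannot cross $q=0$, where $R>Nc$ away from the vacuum. For $c=0$ it is excluded by the strips found above, which require $q>0$.

**There are no further zero modes.** Take a decaying solution of the linearized BPS equation. For $i,j$ in the same group, $\delta=\delta y_i-\delta y_j$ solves $\dot\delta=i\,\overline{\xi_i\delta}$. Equations (14) and (15) hold for it with $\mu=\xi_i$, and at a zero of $\delta\theta$ we have $\delta\dot\theta=u\,\delta\rho$. The argument above then gives $\delta=0$.

The mode is therefore tangent to the $\zeta$-plane. In that plane the solutions decaying at $-\infty$ form a one-dimensional real space, spanned by the translation.

### 4.2 The exact count in the full theory

We use the standard description of walls by vanishing cycles [13, 14]. Consider the fiber of $w$ over the midpoint of the segment. The trajectories leaving one vacuum and those reaching the other cut it in two submanifolds of half its dimension. Walls are their intersection points. An intersection is transverse exactly when translation is the only zero mode.

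Let the theory vary smoothly with parameters, keeping the vacua massive and the critical values fixed. Suppose that all walls stay in a fixed compact set. Our critical values form a regular polygon, so none lies inside the segment and a sequence of walls cannot break at a third vacuum. The set of intersection points is then compact, and two consequences follow.

1. The signed count in each homotopy class is independent of the parameters.
2. If all walls are transverse at one parameter value, they persist uniquely and transversely nearby, and no others appear.

It remains to establish the compactness hypothesis. To prove (B), put

$$a=\epsilon^2,\quad b=\kappa\epsilon^4,\quad t=3\epsilon T,\quad\sigma=\Sigma/\epsilon .$$

Then

$$\begin{aligned}w&=e^{3\epsilon T}\Big(\sum_ix_i-3N\Sigma T\Big),\\ \epsilon^{-2}d\hat s^2&=\Big|dT+\epsilon\Big(2\sum_i\rho_i\,dy_i+\kappa\bar\Sigma\,d\Sigma\Big)\Big|^2+\sum_i|dy_i|^2+\kappa|d\Sigma|^2 .\end{aligned}$$

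Both expressions are smooth at $\epsilon=0$. There the theory is the Toda model plus a free massive pair $(T,\Sigma)$. The flow of this pair is linear and hyperbolic, so its only bounded solution is zero. By section 4.1, at $\epsilon=0$ there are exactly $n_k$ walls, all transverse.

At $\epsilon=0$ we also have

$$|\nabla w|^2=\sum_i|x_i-\langle x\rangle|^2+9N^2\big(|\Sigma|^2+|T|^2/\kappa\big).$$

This function has compact sublevel sets. Indeed, if the differences $x_i-\langle x\rangle$ are bounded, then $\prod x_i=1$ bounds every $|x_i|$ from above, and hence from below.

Choose a compact neighbourhood $\mathcal B_0$ of the vacua outside which $|\nabla w|\ge2$. Let $\mathcal B_1$ be its closed neighbourhood of radius $6N$. The metric and $w$ converge smoothly on $\mathcal B_1$ as $\epsilon\to0$. For small $\epsilon$, therefore, $|\nabla w|\ge1$ on $\mathcal B_1\setminus\mathcal B_0$, and any path crossing this shell has length at least $3N$.

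By (8), no wall can cross the shell. All walls lie in $\mathcal B_1$, and consequence 2 proves (B). The argument is uniform for $\kappa$ in a compact interval, so the exact count holds on an open set of couplings.

### 4.3 Arbitrary couplings

Let $k<N/2$, so that the segment traced by $w$ avoids zero. Let $(a,b)$ range over a compact subset of the positive quadrant. With $X_i=e^{Y_i}$, the metric (6) gives

$$|\nabla w|^2=9|w_t|^2+\frac1a\sum_i\big|X_i-\langle X\rangle-6a\rho_iw_t\big|^2+\frac1b\big|Nte^t+3b\bar\sigma w_t\big|^2 ,\tag{17}$$

where $w_t=\partial_tw=w-NS$.

Take a sequence of points with $w$ on the segment and $|\nabla w|\to0$. We show that it is bounded. The first term of (17) gives $S=w/N+o(1)$, so $|S|$ is bounded above and away from zero. Since $\sigma=Se^{-t}$, the last term gives

$$|t|\,e^{\mathrm{Re}\,t}=o\big(1+e^{-\mathrm{Re}\,t}\big).\tag{18}$$

Put $\rho_*=\max\rho_i$, so that $|\rho_i|\le N\rho_*$. Using $\langle X\rangle=St+w/N$, the middle term gives

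$$X_i=St+O(1)+o(\rho_*).$$

Hence $e^{\mathrm{Re}\,t+\rho_*}=O(1+|t|+\rho_*)$, which implies $\rho_*=O(1+|t|)$.

If $|t|\to\infty$ along a subsequence, then $X_i=St+o(|t|)$ for every $i$. It follows that $e^{\mathrm{Re}\,t}=\prod|X_i|^{1/N}\to\infty$, contradicting (18). So $t$ is bounded, and then so are $\sigma$ and all $\rho_i$.

Over the segment, therefore, $|\nabla w|\ge\eta>0$ outside some compact set. By (8), a wall has length at most $2N/\eta$ outside that set. The last two terms of (6) then bound the excursions of $y_i$ and $\sigma$, and the first term bounds that of $t$. All walls stay in a fixed compact set.

Now join any $(a,b)$ to the range (B) by a path. By consequence 1, the signed count is $\pm1$ in each minimal class and zero in every other class. In particular each minimal class contains a wall.

The $n_k$ signs agree. A permutation $\pi$ of the $Y_i$ preserves the complex orientation of the fiber. The stable and unstable spaces at a vacuum are real forms of the tangent space, on which $\pi$ has determinant $\mathrm{sgn}\,\pi$. It therefore changes the orientation of each of the two cycles by $\mathrm{sgn}\,\pi$, and preserves intersection signs. Permutations act transitively on the minimal classes, which completes the proof of (A).

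## 5 Conclusions

The anomaly-preserving form (2) is compatible with the expected spectrum of SYM walls. With $N$ neutral fields it admits smooth BPS walls for every $N$ and $k$, and on an open set of couplings their number is exactly $\binom Nk$. The modulus found in [8], and the lack of complex walls there, are properties of the particular choice (3).

The result has three limitations.

- The Kähler potential (5) is a choice allowed by the anomalies. It has not been derived from SYM, and the walls are classical solutions of the effective Lagrangian.
- The threshold in (B) is not explicit and may depend on $N$. Outside that range we have not excluded additional walls.
- In SYM, $n_k$ counts the ground states on a torus of a Chern–Simons theory on the wall [2], and these states are locally identical [19]. In the range (B) our walls are related by permutations, so they share the same profile of $S$ and the same energy density. They are nevertheless distinguished by the individual $Y_i$, and we have not obtained the Chern–Simons theory itself.
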